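\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[british]{babel}
\usepackage{geometry,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Asymptotically optimal discrepancy for Steiner systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gishboliner, Glock and Sgueglia proved that, for $r\ge3$, every $r$-colouring of the triples of $[n]$ contains a Steiner triple system with discrepancy $\Omega(n^2)$. We find the optimal bound as $r\to\infty$: some colour can be made to occupy a $(3/2-o(1))/r$ fraction of the system, and $3/2$ is best possible. For blocks of size $k$ the constant is $k/2$. We also address their question of which $(k,\ell)$-Steiner systems have high discrepancy. We show that all of them do once $r$ is large, and we give an algebraic criterion that is valid for all $k,\ell,r$. It implies that for $\ell\le3$ the only exceptions are triple systems and quadruple systems with two colours, whereas for $\ell=k-1$ there are exceptions with $\Omega(k/\log k)$ colours.
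\end{abstract}

\section{Introduction}

A basic problem in discrepancy theory is to decide how evenly the edges of a hypergraph can be coloured, when evenness is tested on each member of a prescribed family of subgraphs. With $r$ colours, every member has some colour on at least a $1/r$ fraction of its edges. One wants to know whether some member must do better, and by how much. Such questions go back to Erd\H{o}s and Spencer~\cite{ES}. They have recently been studied for many spanning structures, including Hamilton cycles~\cite{BCJP,GGSHam}, clique factors~\cite{BCPT} and hypergraph matchings~\cite{KM}.

This paper is about designs. Let $k>\ell\ge1$. A \emph{$(k,\ell)$-Steiner system} of order $n$ is a family of $k$-subsets of an $n$-set, called \emph{blocks}, that covers each $\ell$-subset exactly once. It has $b(n):=\binom n\ell/\binom k\ell$ blocks. We call $n\ge k$ \emph{admissible} if such a system exists. By Keevash's theorem~\cite{Keevash}, this holds for all large $n$ that meet the obvious divisibility conditions. The case $(k,\ell)=(3,2)$ is that of \emph{Steiner triple systems}. For $r\ge2$, put
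\[
\rho_r(k,\ell):=\liminf_{n\text{ admissible}}\ \min_{\chi}\ \max_{\cS,\,c}\ \frac{|\{B\in\cS:\chi(B)=c\}|}{b(n)},
\]
where $\chi$ ranges over the $r$-edge-colourings of $K_n^{(k)}$, $\cS$ over the Steiner systems on $[n]$, and $c$ over the colours. Clearly $\rho_r(k,\ell)\ge1/r$. The inequality is strict precisely when, for large admissible $n$, every colouring contains a system with \emph{high discrepancy}, that is, with $b(n)/r+\Omega(n^\ell)$ blocks of one colour.

For $\ell=1$ the systems are perfect matchings, and the theorem of Alon, Frankl and Lov\'asz~\cite{AFL} gives $\rho_r(k,1)=k/(r+k-1)$. The study of $\ell\ge2$ was started by Gishboliner, Glock and Sgueglia~\cite{GGS}; see also~\cite{Niu} for computations with small orders. They showed that $\rho_2(3,2)=1/2$, described the $2$-colourings responsible for this, and proved that
\begin{equation}\label{eq:GGS}
\rho_r(3,2)>1/r\qquad\text{for all }r\ge3.
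\end{equation}
The excess in~\eqref{eq:GGS} comes from the induced hypergraph removal lemma, applied with an error parameter depending on $r$. They also asked for which $k,\ell,r$ high discrepancy is unavoidable. We consider both the size of the excess and this question. The following colouring limits what can be hoped for.

\begin{example}\label{ex:min}
In a Steiner system on $[n]$, at most $w_v:=\binom{n-v}{\ell-1}/\binom{k-1}{\ell-1}$ blocks have $v$ as their smallest vertex, and $\sum_vw_v=\frac k\ell b(n)$. Split $[n]$ into $r$ groups whose total weights are equal up to $O(n^{\ell-1})$, and colour each $k$-set by the group of its smallest vertex. Then no Steiner system has more than $\frac{k}{\ell r}b(n)+O(n^{\ell-1})$ blocks of one colour.
\end{example}

Our first result says that, for triple systems, this colouring is asymptotically optimal.

\begin{theorem}\label{thm:STS}
For every $\eps>0$ there is $r_0$ such that, for each $r\ge r_0$ and all sufficiently large $n\equiv1,3\pmod6$, every $r$-edge-colouring of $K_n^{(3)}$ contains a Steiner triple system with at least
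\[
\Big(\frac32-\eps\Big)\cdot\frac1r\cdot\frac13\binom n2
\]
triples of one colour. The constant $3/2$ is best possible.
\end{theorem}

Thus the best $\mu$ for which $b(n)/r+\mu n^2$ triples of one colour can be guaranteed is $(1+o(1))/(12r)$. Theorem~\ref{thm:STS} is a special case of a result about all Steiner systems.

\begin{theorem}\label{thm:many}
For all $k>\ell\ge1$ there is a constant $\lambda=\lambda(k,\ell)$ with $1<\lambda\le k/\ell$ such that $\rho_r(k,\ell)\le\lambda/r$ for every $r$, and
\[
\lim_{r\to\infty}r\cdot\rho_r(k,\ell)=\lambda .
\]
Moreover, $\lambda(k,2)=k/2$ for every $k\ge3$.
\end{theorem}

So for given $k$ and $\ell$, high discrepancy can be avoided for only finitely many $r$. To describe these values, let $\Delta(k,m)$ be the set of $a\in\mathbb Z_{\ge0}^m$ with $a_1+\dots+a_m=k$. A function on $\Delta(k,m)$ has \emph{degree at most $\ell$} if it agrees with a real polynomial of total degree at most $\ell$. A \emph{flat $r$-pattern} is a map $\varphi\colon\Delta(k,m)\to[r]$, for some $m$, such that the indicator function of each colour has degree at most $\ell$. For a probability vector $x\in\mathbb R^m$, the \emph{$x$-density} of a colour $c$ is $\PP[\varphi(a)=c]$, where $a$ has the multinomial distribution with parameters $k$ and $x$.

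\begin{theorem}\label{thm:criterion}
Let $k>\ell\ge1$ and $r\ge2$. Then $\rho_r(k,\ell)=1/r$ if and only if, for every $\eps>0$, there are a flat $r$-pattern and a probability vector $x$ such that every colour has $x$-density at most $1/r+\eps$.
\end{theorem}

This links the question of~\cite{GGS} to a problem of von zur Gathen and Roche~\cite{GR}. Let $\gamma(\ell)$ be the maximum of $t-\deg P$ over all integers $t\ge0$ and non-constant real polynomials $P$ of degree at most $\ell$ that map $\{0,\dots,t\}$ into $\{0,1\}$. It is known that $\gamma(1)=0$, $\gamma(11)=1$ and $\gamma(\ell)=O(\ell^{0.525})$ (see Section~\ref{sec:tools}). It is conjectured in~\cite{GR} that $\gamma$ is bounded; see~\cite{SW} for recent progress.

\begin{theorem}\label{thm:few}
Let $k>\ell\ge1$ and $r\ge2$.
\begin{enumerate}[label=\rm(\arabic*)]
\item If $k-\ell>\gamma(\ell)$, then $\rho_r(k,\ell)>1/r$.
\item If $r\ge3$, then $\rho_r(4,3)>1/r$.
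\item If $k\ge3$, then $\rho_r(k,k-1)=1/r$ in each of the following cases: $r=2$; $(k,r)=(5,3)$; $k\ge2r\ln(3r)$.
\end{enumerate}
\end{theorem}

In particular, the analogue of~\eqref{eq:GGS} holds for $(4,3)$-systems but fails for $(5,4)$-systems. Together with~\eqref{eq:GGS}, the theorem answers the question completely in two ranges.

\begin{cor}
For $\ell\le3$, we have $\rho_r(k,\ell)=1/r$ if and only if $(k,\ell,r)$ is $(3,2,2)$ or $(4,3,2)$. For $2\le\ell\le11$, we have $\rho_2(k,\ell)=1/2$ if and only if $k=\ell+1$.
\end{cor}

We do not obtain an explicit list of all exceptional $(k,\ell,r)$, nor the exact value of $\rho_r(3,2)$ for a fixed $r\ge3$. Section~\ref{sec:remarks} says what is left.

The work closest to our structural arguments concerns the relative discrepancy of two hypergraphs~\cite{BS}. In that setting, Kwan, Sudakov and Tran~\cite{KST} described the dense $3$-graphs whose indicator function has degree at most $2$. Luong-Le, Tran and Yang~\cite{LTY} bounded the degree of $k$-graphs of moderate density from below, by a reduction to the problem of~\cite{GR}. Their reduction is the structural input for Theorem~\ref{thm:few}(1).

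\medskip
\textbf{Organisation.}
In Section~\ref{sec:overview} we outline the proofs and state the results we rely on. Section~\ref{sec:structure} is devoted to the structure theorem, and Section~\ref{sec:local} to passing from small vertex sets to the whole hypergraph. Section~\ref{sec:many} treats many colours, and Section~\ref{sec:constructions} constructs colourings with low discrepancy. The main theorems are deduced in Section~\ref{sec:proofs}, and we close with open problems in Section~\ref{sec:remarks}.

\medskip
\textbf{Notation.}
We write $[n]=\{1,\dots,n\}$, and $K_n^{(k)}$ for the complete $k$-graph on $[n]$. Unless stated otherwise, $k>\ell\ge1$ are fixed, a \emph{system} is a $(k,\ell)$-Steiner system, and a \emph{colouring of $V$} is a colouring of the $k$-subsets of $V$. The \emph{density} of a colour in $V$ is the proportion of these subsets that receive it. Given a colouring and a vertex set $U$ of admissible size, let $M_c(U)$ be the largest number of blocks of colour $c$ in a system on $U$, and put
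\[
\sigma(U):=\frac1{b(|U|)}\sum_cM_c(U)\ \ge1 .
\]
Random subsets and permutations are always uniform.

\section{Proof overview and tools}\label{sec:overview}

\subsection{Overview}

With $r$ colours, some system on $[n]$ has at least $\sigma([n])b(n)/r$ blocks of one colour, so we aim to bound $\sigma$ from below. We decompose $K_n^{(\ell)}$ into cliques of bounded admissible order and choose the best system on each clique separately. This reduces the task to bounding $\EE[\sigma(U)]$ for a random set $U$ of bounded size, and it loses nothing in the constant.

If $r$ is large and no colour is frequent, then typically all the $k$-subsets of $U$ of any one colour share a vertex. We may therefore assume that each $k$-set is coloured by one of its own vertices, and $\lambda$ is defined by the best such colourings. For $\ell=2$, linear programming duality turns the computation of $\lambda$ into a weighted form of Tur\'an's theorem.

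For fixed $r$ we generalise the gadgets of~\cite{GGS}. Take disjoint pairs $\{x_j,y_j\}$, $j\in[\ell+1]$, and a set $R$ of $k-\ell-1$ further vertices. We call the family of $k$-sets
\[
S_J:=R\cup\{y_j:j\in J\}\cup\{x_j:j\notin J\},\qquad J\subseteq[\ell+1],
\]
a \emph{cube}. It is a \emph{gadget} if the indicator function $f$ of some colour satisfies
\begin{equation}\label{eq:cube}
\sum_J(-1)^{|J|}f(S_J)\ne0 .
\end{equation}
The same sum can be formed with more than $\ell+1$ pairs and a correspondingly smaller set $R$. Fixing the choices in the extra pairs writes it as a signed combination of cube sums, so it also vanishes if there are no gadgets. We show that one gadget in $U$ forces $\sigma(U)>1$, and that a large gadget-free colouring contains a flat pattern with almost the same colour densities.

\subsection{Tools}\label{sec:tools}

The design-theoretic input is the following result of Glock, K\"uhn, Lo and Osthus, which we need only for complete host hypergraphs. The case $\ell=2$ is due to Wilson~\cite{Wilson}.

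\begin{theorem}[{\cite[Theorem 1.6]{GKLO}}]\label{thm:GKLO}
Let $K$ be a finite non-empty set of integers larger than $\ell$, and let $n$ be sufficiently large. Suppose that $\gcd\{\binom{N-i}{\ell-i}:N\in K\}$ divides $\binom{n-i}{\ell-i}$ for each $0\le i<\ell$. Then there are sets $U_1,\dots,U_t\subseteq[n]$ with sizes in $K$ such that each $\ell$-subset of $[n]$ lies in exactly one of them.
\end{theorem}

A \emph{fractional matching} of a hypergraph is a non-negative weighting of its edges that puts total weight at most $1$ on each vertex. Its \emph{size} is the sum of the weights. We use the fractional form of the Frankl--R\"odl--Pippenger theorem.

\begin{theorem}[Kahn~\cite{Kahn}]\label{thm:Kahn}
For all $h\ge2$ and $\eps>0$ there is $\delta>0$ with the following property. If an $h$-uniform hypergraph has a fractional matching of size $s$ in which the edges through any two distinct vertices have total weight at most $\delta$, then it has a matching of size at least $(1-\eps)s$.
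\end{theorem}

\begin{lemma}[Finner~\cite{Finner}]\label{lem:Finner}
Let $X_1,\dots,X_N$ be independent, and let $I_0,\dots,I_k\subseteq[N]$ be such that each index lies in at most $k$ of these sets. If the event $A_j$ is determined by $(X_i)_{i\in I_j}$ for each $j$, then $\PP[A_0\cap\dots\cap A_k]\le\prod_j\PP[A_j]^{1/k}$.
\end{lemma}

\begin{lemma}[Erd\H{o}s~\cite{Erdos}]\label{lem:box}
For all $m,t\in\mathbb N$, $\alpha>0$ and sufficiently large $N$, every subset of $[N]^m$ of size at least $\alpha N^m$ contains a product $W_1\times\dots\times W_m$ with $|W_i|=t$ for all $i$.
\end{lemma}

We also record two elementary facts.

\begin{fact}\label{fact:random}
Let the colour $c$ have density $d$ in $V$.
\begin{enumerate}[label=\rm(\arabic*)]
\item A randomly relabelled system on $V$ has $d\cdot b(|V|)$ blocks of colour $c$ in expectation. In particular, $M_c(V)\ge d\cdot b(|V|)$.
\item For $k\le m\le|V|$, the density of $c$ in a random $m$-subset of $V$ has mean $d$ and variance at most $2k^2/m$.
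\end{enumerate}
\end{fact}

\begin{proof}
Only the variance needs an argument. The second moment is the probability that two independent random $k$-subsets of the sample both have colour $c$. They intersect with probability at most $k^2/m$. Otherwise they form a uniform pair of disjoint $k$-subsets of $V$, whose law is within total variation distance $k^2/|V|$ of that of an independent pair. So the second moment is at most $d^2+2k^2/m$.
\end{proof}

\begin{fact}[\cite{GR}]\label{fact:prime}
If $p$ is prime, then every real polynomial $P$ of degree at most $p-2$ that maps $\{0,\dots,p-1\}$ into $\{0,1\}$ is constant.
\end{fact}

\begin{proof}
We have $\sum_j(-1)^j\binom{p-1}jP(j)=0$ and $(-1)^j\binom{p-1}j\equiv1\pmod p$. Hence $\sum_jP(j)$ is $0$ or $p$.
\end{proof}

Taking $p=3,5$ gives $\gamma(1)=0$ and $\gamma(3)\le1$. The bound of~\cite{BHP} on gaps between primes gives $\gamma(\ell)=O(\ell^{0.525})$. Finally, $t-\deg P\le1$ whenever $t\le13$, by~\cite[Table 3]{GR}. Applying this with $t=\deg P+2$ shows that $\gamma(11)\le1$, and $P(z)=z(3-z)/2$ gives equality.

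\section{Key structure theorem}\label{sec:structure}

The next theorem is in the spirit of the unavoidable patterns of Fox and Sudakov~\cite{FS}. For our purposes it is important that the pattern retains the colour densities.

\begin{theorem}\label{thm:structure}
For all $r\ge2$ and $\eps>0$ there is $N_0$ such that the following holds for $N\ge N_0$. For every gadget-free $r$-colouring of $[N]$ there are a flat $r$-pattern and a probability vector $x$ such that the $x$-density of each colour is within $\eps$ of its density in $[N]$.
\end{theorem}

We use Newton's interpolation formula on $\Delta(k,m)$, with $a_1,\dots,a_{m-1}$ as coordinates. Every $\psi\colon\Delta(k,m)\to\mathbb R$ satisfies
\begin{equation}\label{eq:newton}
\psi(a)=\sum_u\hat\psi(u)\prod_{i<m}\binom{a_i}{u_i},\qquad\text{where}\quad
\hat\psi(u):=\sum_{v\le u}\psi(v)\prod_{i<m}(-1)^{u_i-v_i}\binom{u_i}{v_i}.
\end{equation}
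Here $u,v\in\mathbb Z_{\ge0}^{m-1}$ and $|u|:=\sum_iu_i\le k$. Since $\hat\psi(u)$ is a finite difference of order $|u|$, the function $\psi$ has degree at most $\ell$ if and only if $\hat\psi(u)=0$ whenever $|u|>\ell$.

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Assume $\eps<1$, let $m\ge16rk^2/\eps^2$, let $t$ be large in terms of $m$, and let $N$ be large in terms of $t$. Denote the colouring by $\chi$. Every tuple $(v_1,\dots,v_m)$ of distinct vertices defines a colouring $I\mapsto\chi(\{v_i:i\in I\})$ of $[m]$. By Fact~\ref{fact:random}(2) and Chebyshev's inequality, for at least half of the tuples all colour densities are within $\eps/2$ of those of $\chi$. At least $r^{-\binom mk}N^m/4$ of these tuples define the same colouring $F$. By Lemma~\ref{lem:box}, there are $t$-sets $W_1,\dots,W_m$ such that every tuple in their product has distinct entries and defines $F$. In particular, the $W_i$ are disjoint.

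Write $W_i=\{w_{i,1},\dots,w_{i,t}\}$. Label each set $\{j_1<\dots<j_k\}\subseteq[t]$ by the function
\[
(i_1,\dots,i_k)\mapsto\chi(\{w_{i_1,j_1},\dots,w_{i_k,j_k}\}).
\]
Ramsey's theorem gives $mk$ indices all of whose $k$-subsets have the same label. Split them into consecutive $k$-sets $H_1<\dots<H_m$, and put $V_i:=\{w_{i,j}:j\in H_i\}$. The colour of a $k$-set $S\subseteq V_1\cup\dots\cup V_m$ now depends only on $(|S\cap V_i|)_{i\in[m]}$. This defines a map $\varphi\colon\Delta(k,m)\to[r]$, which agrees with $F$ on $0/1$-vectors. For $x=(1/m,\dots,1/m)$, the multinomial vector is a $0/1$-vector with probability at least $1-k^2/m\ge1-\eps/2$, and it is then uniform among such vectors. So the densities are as required.

It remains to show that $\varphi$ is flat. Let $\psi$ be the indicator function of a colour of $\varphi$, and let $\ell<|u|\le k$. Choose $|u|$ disjoint pairs, of which $u_i$ consist of a vertex of $V_m$ and a vertex of $V_i$, for each $i<m$. Let $R$ consist of $k-|u|$ further vertices of $V_m$. The associated alternating sum equals $\pm\hat\psi(u)$, and it vanishes because there are no gadgets.
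\end{proof}

We next restrict the possible patterns. The following lemma is essentially due to Luong-Le, Tran and Yang~\cite{LTY}. We include a proof because we need the bound in terms of $\ell$.

\begin{lemma}\label{lem:univariate}
Let $k,\ell\ge1$ be arbitrary. If $\psi\colon\Delta(k,m)\to\{0,1\}$ is non-constant and has degree at most $\ell$, then $k-\ell\le\gamma(\ell)$.
\end{lemma}

\begin{proof}
We use induction on $m\ge2$. The case $m=2$ holds by the definition of $\gamma$, so let $m\ge3$. If $\psi$ is non-constant on some facet $\{a_i=0\}$, we apply induction to that facet. Otherwise, as any two facets meet, $\psi$ has the same value on all of them. Replacing $\psi$ by $1-\psi$ if necessary, we may assume that this value is $0$.

Let $j\ge1$ be minimal such that $\psi$ takes the value $1$ on the layer $\{a_1=j\}$. Then $\hat\psi(u)=0$ whenever $u_1<j$. By~\eqref{eq:newton}, the restriction of $\psi$ to this layer, which is a copy of $\Delta(k-j,m-1)$, has degree at most $\ell-j$. It is non-constant, since it vanishes where $a_2=0$. In particular $k-j,\ell-j\ge1$, and induction gives $(k-j)-(\ell-j)\le\gamma(\ell-j)\le\gamma(\ell)$.
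\end{proof}

\begin{lemma}\label{lem:SQS}
For $(k,\ell)=(4,3)$, every flat pattern uses at most two colours.
\end{lemma}

\begin{proof}
By Fact~\ref{fact:prime} with $p=5$, the pattern is constant on the vectors supported in any given pair of coordinates. Hence all vectors with at most two non-zero entries have the same colour. Suppose that two other colours occur, with indicator functions $\psi_1,\psi_2$.

Using $\sum_ia_i=4$, write $\psi_c$ as a homogeneous cubic. Its restriction to any two variables has five pairwise non-proportional zeros, so it is identically zero. Thus $\psi_c=\sum_Tg_c(T)\prod_{i\in T}a_i$, where $T$ ranges over the $3$-subsets of $[m]$. Evaluating at vectors with non-zero entries $2,1,1$ shows that $g_c(T)\in\{0,1/2\}$, and that the non-empty families $\cF_c:=\{T:g_c(T)=1/2\}$ are disjoint. Evaluating at $0/1$-vectors shows that each $4$-set contains $0$ or $2$ members of $\cF_c$, and never members of both families. Consequently:
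\begin{enumerate}[label=\rm(\alph*)]
\item a member of $\cF_1$ and a member of $\cF_2$ share at most one element;
\item if $T\in\cF_c$ and $v\notin T$, then some member of $\cF_c$ contains $v$ and lies in $T\cup\{v\}$.
\end{enumerate}
By (a) and (b), there are $\{u,p,q\}\in\cF_1$ and $\{u,s,t\}\in\cF_2$ that share exactly the element $u$. Apply (b) to $\{u,p,q\}$ and $s$. The resulting triple cannot contain $u$, by (a), so $\{p,q,s\}\in\cF_1$. In the same way $\{p,s,t\}\in\cF_2$, which contradicts (a).
\end{proof}

\section{From small sets to high discrepancy}\label{sec:local}

Both lemmas in this section hold for any number of colours.

\begin{lemma}\label{lem:local}
For every $N_0$ there is $N_1$ such that the following holds for all sufficiently large admissible $n$. For every colouring of $[n]$ there is an admissible $N\in[N_0,N_1]$ such that a random $N$-set $U\subseteq[n]$ satisfies $\EE[\sigma(U)]\le\sigma([n])$.
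\end{lemma}

\begin{proof}
Let $A$ be the set of admissible orders that are at least $N_0$. Choose a finite $K\subseteq A$ such that, for each $0\le i<\ell$, the numbers $\binom{N-i}{\ell-i}$ have the same greatest common divisor over $N\in K$ as over $N\in A$. Put $N_1:=\max K$. Every $n\in A$ satisfies the divisibility conditions of Theorem~\ref{thm:GKLO}, so for large $n$ we obtain sets $U_1,\dots,U_t$ as in that theorem. Note that $\sum_jb(|U_j|)=b(n)$.

Let $\pi$ be a permutation of $[n]$. If we choose any system on each set $\pi(U_j)$, then the union is a system on $[n]$. Hence $M_c([n])\ge\sum_jM_c(\pi(U_j))$ for every colour $c$. Summing over $c$ and taking $\pi$ at random gives
\[
\sigma([n])\ge\sum_j\frac{b(|U_j|)}{b(n)}\,\EE[\sigma(\pi(U_j))].
\]
The right-hand side is a weighted average, so some $N=|U_j|$ has the required property.
\end{proof}

\begin{lemma}\label{lem:gadget}
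Let $U$ have admissible size $N>2k+2^{\ell+1}k$. If a colouring of $U$ contains a gadget, then $\sigma(U)\ge1+1/b(N)$.
\end{lemma}

\begin{proof}
Suppose not. As $\sigma(U)b(N)$ is an integer, we have $\sigma(U)=1$. Therefore every system on $U$ has exactly $M_c(U)$ blocks of colour $c$, for every $c$.

Fix a system $\cS$, a block $B\in\cS$ and distinct $x_1,\dots,x_{\ell+1}\in B$. Choose distinct $y_1,\dots,y_{\ell+1}\in U\setminus B$ at random. Consider a transversal of the pairs $\{x_j,y_j\}$ that contains some $y_j$. Its other $\ell$ vertices determine a unique block, which contains $y_j$ with probability at most $k/(N-2k)$. By a union bound, we can fix the $y_j$ so that no such transversal lies in a block. Then $B$ is the only block that meets all $\ell+1$ pairs.

Let $\tau_J$ be the product of the transpositions $(x_j\,y_j)$ with $j\in J$. Let $f$ be the indicator function of a colour, and let $\pi$ be any permutation of $U$. All the systems $\pi\tau_J(\cS)$ have equally many blocks of this colour, so
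\[
0=\sum_{B'\in\cS}\ \sum_{J\subseteq[\ell+1]}(-1)^{|J|}f(\pi\tau_J(B')).
\]
If $B'\ne B$, then $B'$ avoids some pair $\{x_j,y_j\}$, and the terms for $J$ and $J\bigtriangleup\{j\}$ cancel. What remains is the sum~\eqref{eq:cube} for the cube $(\pi\tau_J(B))_J$. Every cube has this form for some $\pi$, so there is no gadget, a contradiction.
\end{proof}

\section{Edge-colourings with many colours}\label{sec:many}

Call a colouring $\chi$ of $V$ \emph{centred} if its colours are the vertices of $V$ and $\chi(S)\in S$ for every $k$-set $S$. For admissible $n$, let $\Lambda(n)$ be the minimum of $\sigma([n])$ over all centred colourings of $[n]$, and define
\[
\lambda=\lambda(k,\ell):=\liminf_{n\text{ admissible}}\Lambda(n).
\]
Colouring each set by its smallest vertex, as in Example~\ref{ex:min}, shows that $\lambda\le k/\ell$. The following lemma explains why centred colourings are relevant.

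\begin{lemma}\label{lem:stars}
Let $N$ be admissible and $n\ge N^2$. Suppose that each colour in a colouring of $[n]$ has density at most $\delta$. Then a random $N$-set $U$ satisfies $\sigma(U)\ge\Lambda(N)$ with probability at least $1-2N^{k(k+1)}\delta^{1/k}$.
\end{lemma}

\begin{proof}
Call $U$ \emph{good} if, for each colour, the $k$-subsets of $U$ of that colour have a common vertex. If $U$ is good, choose such a vertex for each colour, and merge colours for which the same vertex was chosen. The result is a centred colouring of $U$. Merging colours cannot increase $\sigma$, so $\sigma(U)\ge\Lambda(N)$.

If $U$ is not good, then it contains $k+1$ sets of one colour, not necessarily distinct, with empty intersection. Indeed, take one set of the offending colour and, for each of its vertices, a set of that colour which avoids it.

Let $X_1,\dots,X_N$ be independent uniform vertices, and fix $k$-sets $I_0,\dots,I_k\subseteq[N]$ with empty intersection. Write $d_c$ for the density of $c$. By Lemma~\ref{lem:Finner}, the probability that the sets $\{X_i:i\in I_j\}$ are all $k$-sets of the same colour is at most $\sum_cd_c^{1+1/k}\le\delta^{1/k}$. There are at most $N^{k(k+1)}$ choices for $I_0,\dots,I_k$. The lemma follows by conditioning on the $X_i$ being distinct, which has probability at least $1/2$.
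\end{proof}

\begin{prop}\label{prop:lambda}
We have $\lambda(k,\ell)>1$.
\end{prop}

\begin{proof}
We first show that every centred colouring of a sufficiently large set contains a gadget. Order the vertices. By Ramsey's theorem, there are vertices $u_1<\dots<u_{2k}$ and $j\in[k]$ such that each $k$-subset of them is coloured by its $j$th smallest element. Consider the pairs $\{u_i,u_{k+i}\}$, $i\in[k]$. A transversal has colour $u_k$ if and only if it contains $u_k$ and exactly $j-1$ of $u_1,\dots,u_{k-1}$. There are $\binom{k-1}{j-1}>0$ such transversals, and they all have the same sign in the alternating sum. So this sum is non-zero, and there is a gadget.

Now apply Lemma~\ref{lem:local} with $N_0$ large. Restrictions of centred colourings are centred, so Lemma~\ref{lem:gadget} gives $\Lambda(n)\ge1+1/b(N_1)$ for all large admissible $n$.
\end{proof}

To compute $\lambda(k,2)$ we use a weighted version of Tur\'an's theorem. Its proof adapts the classical argument that removes a clique.

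\begin{lemma}\label{lem:Turan}
Let $w$ be a non-negative weighting of the pairs of an $m$-set. Suppose that every $k$-subset $S$ contains a vertex $v$ with $\sum_{u\in S\setminus\{v\}}w(uv)\ge1$. Then the total weight is at least $\frac{m(m-k+1)}{2(k-1)}$.
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m<k$ being trivial. Choose a $k$-set $S$ that spans the least weight, let $v\in S$ be as in the statement, and put $B:=S\setminus\{v\}$. By minimality, every vertex outside $B$ sends at least as much weight to $B$ as $v$ does, and so at least $1$. Let $m':=m-k+1$. Applying induction to the complement of $B$, we see that the total weight is at least
\[
m'+\frac{m'(m'-k+1)}{2(k-1)}=\frac{mm'}{2(k-1)}.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:pairs}
For every $k\ge3$ we have $\lambda(k,2)=k/2$.
\end{prop}

\begin{proof}
Only the lower bound is needed. Fix $\eps>0$ and $m>k$ with $\frac{m-k+1}{m-1}\ge1-\eps$. Let $n$ be large and admissible, and let $\chi$ be a centred colouring of $[n]$. Define a $(k-1)$-uniform hypergraph $\cH$ whose vertices are the ordered pairs of distinct elements of $[n]$. For each $k$-set $S$ it has the edge
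\[
e_S:=\{(\chi(S),u):u\in S\setminus\{\chi(S)\}\}.
\]

For an $m$-set $W\subseteq[n]$, let $\cH_W$ consist of the edges $e_S$ with $S\subseteq W$. Let $y$ be a fractional vertex cover of $\cH_W$, that is, a non-negative weighting of its vertices that gives each edge weight at least $1$. Then $w(uv):=y(u,v)+y(v,u)$ satisfies the hypothesis of Lemma~\ref{lem:Turan} on $W$. By linear programming duality, $\cH_W$ therefore has a fractional matching $z_W$ of size at least $\frac{m(m-k+1)}{2(k-1)}$. Put
\[
z:=\binom{n-2}{m-2}^{-1}\sum_Wz_W .
\]
Each vertex of $\cH$ lies in $\binom{n-2}{m-2}$ of the sets $W$, so $z$ is a fractional matching of $\cH$. Its size is at least
\[
\frac{n(n-1)}{m(m-1)}\cdot\frac{m(m-k+1)}{2(k-1)}\ge(1-\eps)\frac k2\,b(n).
\]
Two vertices of $\cH$ that lie in a common edge involve three elements of $[n]$. Hence the edges through them have total weight at most $\binom{n-3}{m-3}/\binom{n-2}{m-2}=\frac{m-2}{n-2}$. By Theorem~\ref{thm:Kahn}, $\cH$ has a matching of size at least $(1-\eps)^2\frac k2b(n)$.

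Consider the sets $S$ of a given colour $v$ for which $e_S$ is in this matching. Any two of them meet only in $v$. In any system, the blocks through $v$ partition the other vertices into $(k-1)$-sets. So a suitable relabelling of a fixed system contains all these sets $S$, and their number is at most $M_v([n])$. Summing over $v$ gives $\sigma([n])\ge(1-\eps)^2k/2$.
\end{proof}

\section{Edge-colourings with low discrepancy}\label{sec:constructions}

Given a flat pattern $\varphi$ and a probability vector $x$, partition $[n]$ into sets $V_i$ of size $x_in+O(1)$. The \emph{blow-up} of $\varphi$ gives each $k$-set $S$ the colour $\varphi(|S\cap V_1|,\dots,|S\cap V_m|)$.

\begin{lemma}\label{lem:blowup}
If the colour $c$ has $x$-density $d$, then every system in the blow-up has $(d+o(1))b(n)$ blocks of colour $c$.
\end{lemma}

\begin{proof}
The indicator function of $c$ is a polynomial of degree at most $\ell$ in the numbers $|S\cap V_i|$. It is therefore a linear combination of the functions $S\mapsto\mathbf 1[T\subseteq S]$ with $|T|\le\ell$. The number of blocks containing such a set $T$ is the same in every system, and hence so is the number of blocks of colour $c$. Now use Fact~\ref{fact:random}(1).
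\end{proof}

Our main source of flat patterns is the next lemma. The case $k=3$, $m=2$ gives the $2$-colouring from~\cite{GGS}.

\begin{lemma}\label{lem:allparts}
If $k-m$ is odd, then the indicator function of $\{a:a_i\ge1\text{ for all }i\}$ has degree at most $k-1$ on $\Delta(k,m)$.
\end{lemma}

\begin{proof}
Write $a_J:=\sum_{i\in J}a_i$. By inclusion--exclusion, the function equals $\sum_{J\subseteq[m]}(-1)^{m-|J|}\binom{a_J}k$. The terms for $J$ and its complement add up to
\[
(-1)^{|J|}\left[(-1)^m\binom{a_J}k+\binom{k-a_J}k\right].
\]
This is a polynomial in $a_J$, and its coefficient of $a_J^k$ is $\pm\big((-1)^m+(-1)^k\big)/k!=0$.
\end{proof}

\begin{prop}\label{prop:nested}
If $k\ge2r\ln(3r)$, then $\rho_r(k,k-1)=1/r$.
\end{prop}

\begin{proof}
Drop $k$ independent uniform points into $[0,1]$. We construct partitions $P_0,\dots,P_{r-1}$ of $[0,1]$, each with a distinguished \emph{remainder} part, starting with the trivial partition $P_0$. To obtain $P_j$, cut two new parts of length $t_j\le\xi:=1/(2r)$ off the remainder of $P_{j-1}$. If $j=1$ and $k$ is odd, cut off only one. Thus $k-|P_j|$ is odd for all $j\ge1$, and the remainder always has length at least $1/r$. Let $E_j$ be the event that every part of $P_j$ receives a point, so that $E_j\subseteq E_{j-1}$.

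We choose the $t_j$ in turn so that $\PP[E_j]=1-j/r$. This probability is continuous in $t_j$ and vanishes at $t_j=0$. At $t_j=\xi$ it is at least
\[
\PP[E_{j-1}]-3(1-\xi)^k\ge\PP[E_{j-1}]-3e^{-k/(2r)}\ge1-j/r,
\]
so a suitable $t_j$ exists.

Let $a$ list the numbers of points in the parts of $P_{r-1}$, and let $x$ list the lengths of these parts. Colour $a$ by the largest $j\in\{0,\dots,r-1\}$ for which $E_j$ holds. The counts in the parts of $P_j$ are linear in $a$, so by Lemma~\ref{lem:allparts} each $\mathbf 1_{E_j}$ has degree at most $k-1$. The pattern is therefore flat. Every colour has $x$-density $1/r$, and Lemma~\ref{lem:blowup} completes the proof.
\end{proof}

Two of the remaining cases use hypergraphs in which every $k$ vertices span $0$ or $2$ edges of size $k-1$. For $k=4$ we use a form of the circle construction of Frankl and F\"uredi~\cite{FF}. For $k=5$ we use Baber's tournament construction (see~\cite{GS}).

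\begin{prop}\label{prop:small}
We have $\rho_2(k,k-1)=1/2$ for all $k\ge3$, and $\rho_3(5,4)=1/3$.
\end{prop}

\begin{proof}
Consider first $r=2$. Proposition~\ref{prop:nested} covers $k\ge8$. For $k\in\{3,5,7\}$ take $m=2$, and for $k=6$ take $m=3$. With equal parts, the set in Lemma~\ref{lem:allparts} has density $1-2^{1-k}$ or $540/729$, respectively, which exceeds $1/2$. Shrinking one part brings the density down to $1/2$, and Lemma~\ref{lem:blowup} applies.

For $k=4$, call a triple $u<v<w$ in $[n]$ \emph{alternating} if $v-u$ and $w-v$ are both odd. A $4$-set contains two alternating triples if the parity changes at least twice along it, and none otherwise. Colour it red in the first case and blue in the second. There are $(1/4+o(1))\binom n3=(1+o(1))b(n)$ alternating triples, and each lies in exactly one block. So every system has $(1/2+o(1))b(n)$ red blocks.

Finally, let $(k,\ell,r)=(5,4,3)$. Choose $x,y>0$ with $x+y=1$ and $x^5+y^5=1/3$. For $z:=xy$ this means $z-z^2=2/15$. Partition $[n]$ into sets $X,Y$ of sizes $xn+O(1)$ and $yn+O(1)$, and consider tournaments on $[n]$ that induce fixed transitive tournaments on $X$ and on $Y$. A \emph{diamond} is a cyclic triangle together with a vertex that dominates it or is dominated by it. Every $5$-vertex tournament contains $0$ or $2$ diamonds~\cite{GS}.

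If all edges between $X$ and $Y$ point towards $Y$, there are no diamonds. If these edges are oriented at random, then each $4$-set meeting both $X$ and $Y$ is a diamond with probability $1/4$. Indeed, $2$ of the $8$ orientations give a diamond for a $3+1$ split, and $4$ of the $16$ do for a $2+2$ split. The expected density of diamonds thus tends to
\[
\tfrac14(1-x^4-y^4)=z-z^2/2>2/15 .
\]
Reversing one edge changes the number of diamonds by $O(n^2)$. Hence some orientation has $(2/15+o(1))\binom n4=(2/3+o(1))b(n)$ diamonds.

Give colour $1$ to the $5$-sets inside $X$ or inside $Y$, colour $2$ to those containing a diamond, and colour $3$ to the rest. By Lemmas~\ref{lem:blowup} and~\ref{lem:allparts}, every system has $(1/3+o(1))b(n)$ blocks of colour $1$. The number of blocks of colour $2$ is half the number of diamonds, which is again $(1/3+o(1))b(n)$. The same then holds for colour $3$.
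\end{proof}

\section{Proofs of main theorems}\label{sec:proofs}

We begin with the results for many colours.

\begin{proof}[Proof of Theorem~\ref{thm:many}]
Let $\lambda$ be as in Section~\ref{sec:many}. We have seen that $1<\lambda\le k/\ell$ and that $\lambda(k,2)=k/2$.

For the upper bound on $\rho_r$, take a centred colouring of $[n]$ attaining $\Lambda(n)$. Each vertex $v$ lies in $kb(n)/n$ blocks of any system, so $M_v([n])\le kb(n)/n$. Distribute the vertices into $r$ groups, always adding the next vertex to a group with the smallest current sum of the values $M_v([n])$. Every group ends with a sum of at most $(\Lambda(n)/r+k/n)b(n)$. Merging the colours within each group shows that $\rho_r(k,\ell)\le\lambda/r$.

For the lower bound, fix $\eps\in(0,1)$. Choose $N_0$ such that $\Lambda(N)\ge\lambda-\eps$ for all admissible $N\ge N_0$, and let $N_1$ be given by Lemma~\ref{lem:local}. Let $r$ be so large that $2N_1^{k(k+1)}(k/r)^{1/k}\le\eps$, and consider an $r$-colouring of $[n]$, where $n$ is large and admissible. If some colour $c$ has density at least $k/r$, then $M_c([n])\ge\lambda b(n)/r$ by Fact~\ref{fact:random}(1). Otherwise, Lemmas~\ref{lem:local} and~\ref{lem:stars} give $\sigma([n])\ge(1-\eps)(\lambda-\eps)$. In both cases some colour $c$ has $M_c([n])\ge(1-\eps)(\lambda-\eps)b(n)/r$.
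\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:STS}]
Apply Theorem~\ref{thm:many} with $(k,\ell)=(3,2)$. Optimality is shown by Example~\ref{ex:min}.
\end{proof}

We now turn to a fixed number of colours.

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
If the patterns exist, then $\rho_r(k,\ell)=1/r$ by Lemma~\ref{lem:blowup}.

Conversely, suppose that $\rho_r(k,\ell)=1/r$, and fix $\eps>0$. Let $N_0\ge72rk^2/\eps^2$ be large enough for Lemma~\ref{lem:gadget}, and for Theorem~\ref{thm:structure} with $\eps/3$ in place of $\eps$. Let $N_1$ be given by Lemma~\ref{lem:local}, and choose $0<\eta\le\eps/3$ with $r\eta\,b(N_1)\le1/4$. For arbitrarily large admissible $n$, there is an $r$-colouring of $[n]$ with $M_c([n])\le(1/r+\eta)b(n)$ for all $c$. Then $\sigma([n])\le1+r\eta$, and by Fact~\ref{fact:random}(1) all colours have density at most $1/r+\eta$.

Let $U$ be the random set from Lemma~\ref{lem:local}, so that $\EE[\sigma(U)-1]\le r\eta$. By Lemma~\ref{lem:gadget} and Markov's inequality, $U$ contains a gadget with probability at most $r\eta\,b(N_1)\le1/4$. By Fact~\ref{fact:random}(2) and Chebyshev's inequality, some colour has density above $1/r+2\eps/3$ in $U$ with probability at most $1/4$. Fix $U$ for which neither event occurs. Applying Theorem~\ref{thm:structure} to $U$ gives the required pattern.
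\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:few}]
If $k-\ell>\gamma(\ell)$, then every flat pattern is constant by Lemma~\ref{lem:univariate}, so some colour has density $1$. If $(k,\ell)=(4,3)$, then in every flat pattern some colour has density at least $1/2$, by Lemma~\ref{lem:SQS}. Parts (1) and (2) now follow from Theorem~\ref{thm:criterion}. Part (3) is Propositions~\ref{prop:nested} and~\ref{prop:small}.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Example~\ref{ex:min} suggests that $\lambda(k,\ell)=k/\ell$ in general. This is true for $\ell\le2$, but it is false for $(k,\ell)=(4,3)$. Colour each $4$-set by its smallest vertex, and let $v=yn$. The $4b(n)/n$ blocks through $v$ induce a Steiner triple system on the other vertices, and the blocks of colour $v$ correspond to the triples inside $Z:=\{v+1,\dots,n\}$. Counting pairs inside $Z$ shows that these make up at most a $(1-y)^2+o(1)$ fraction. Counting pairs with exactly one vertex in $Z$ gives the bound $1-3y(1-y)+o(1)$. Hence
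\[
\lambda(4,3)\le4\int_0^1\min\{(1-y)^2,\,1-3y(1-y)\}\,dy=\frac76<\frac43 .
\]
We do not know whether $\lambda(4,3)=7/6$. It would also be interesting to determine $\rho_r(3,2)$ exactly, even for $r=3$.

Theorems~\ref{thm:many} and~\ref{thm:few} confine the undecided cases of the question in~\cite{GGS} to $k-\ell\le\gamma(\ell)$ and $r$ bounded in terms of $k$. For $\ell=k-1$, the largest exceptional $r$ is $\Omega(k/\log k)$. Our upper bound on it relies on Ramsey's theorem and is presumably far from the truth.

For $\ell\le k-2$ we know of no exception, but excluding one appears to be an arithmetic problem. Any polynomial $P$ of degree at most $\ell$ that maps $\{0,\dots,k\}$ into $\{0,1\}$ is a flat $2$-pattern. If also $P(0)\ne P(k)$, then $\rho_2(k,\ell)=1/2$ by the intermediate value theorem and Lemma~\ref{lem:blowup}. Non-constant patterns do occur in this range~\cite{GR}. For instance, the indicator function of $\{5,6,9,10\}$ has degree at most $12$ on $\{0,\dots,15\}$, and with equal parts its density is $1001/2048$, just short of $1/2$. Is it true that $\rho_r(k,\ell)>1/r$ whenever $\ell\le k-2$ and $r\ge2$?

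\end{document}
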